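\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\ft{{\mathfrak t}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}
\title{Asymptotic Cohomology of Compact Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Volumes, local volumes and epsilon multiplicities are all first defined as a limsup. Cutkosky \cite{C1}, \cite{C2} shows that they are limits under very general conditions, and his examples without a limit all come from nilpotent elements. This paper concerns the corresponding problem for higher cohomology. If $L$ is a holomorphic line bundle on an $n$-dimensional compact complex manifold $X$, we ask whether
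\begin{equation}\label{eqI}
\lim_{k\rightarrow\infty}\frac{h^q(X,L^k)}{k^n}
\end{equation}
exists. We show that it need not, although $X$ is nonsingular.

Section \ref{Sec2} reviews the problem and states the results. The main one is Theorem \ref{ThmMain}: the limit (\ref{eqI}) exists for all $X$ and $L$ if and only if $q=0$, $q=n$ or $n\le 2$. The three dimensional counterexamples are twistor spaces. They come from Theorem \ref{ThmFormula}, which expresses $h^1$ of all large anticanonical powers on certain twistor spaces as the dimension of a space of group cocycles.

In Section \ref{Sec3} we combine this formula with a theorem of Kapovich to construct the examples. Section \ref{Sec4} studies cohomology classes which vanish to high order along a line. Theorems \ref{ThmFormula} and \ref{ThmMain} are proven in Sections \ref{Sec5} and \ref{Sec6}.

Our examples are not K\"ahler, and we make no claim about (\ref{eqI}) for $0<q<n$ on K\"ahler or projective manifolds of dimension $n\ge3$.

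\section{Asymptotic cohomology}\label{Sec2}

All manifolds in this paper are connected.

\subsection{Limits of lengths and of spaces of sections}

Let $R$ be a Noetherian local ring of dimension $d$. Cutkosky (Theorem 5.3 of \cite{C2}; see also \cite{C1}) proved that $\ell_R(R/I_k)/k^d$ converges for every graded family of $m_R$-primary ideals exactly when the nilradical of $\hat R$ has dimension less than $d$. The case of a larger nilradical is discussed further in \cite{C3}. The global counterpart is that $h^0(X,L^k)/k^n$ converges for a line bundle on a projective variety (Example 11.4.7 of \cite{L}, \cite{LM}, \cite{C2}). The proofs use multiplication of sections, and this has no analogue in a fixed positive cohomological degree.

\subsection{Limits in higher degree}

K\"uronya \cite{Ku} introduced the functions
$$
\hat h^q(X,L)=\limsup_{k\rightarrow\infty}\frac{h^q(X,L^k)}{k^n/n!}
$$
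on projective varieties, and de Fernex, K\"uronya and Lazarsfeld \cite{FKL} showed that they detect ampleness. Demailly \cite{D2}, \cite{D3} studied them on arbitrary compact complex manifolds, where they are bounded by his holomorphic Morse inequalities \cite{D1}. Recent upper bounds on K\"ahler manifolds are in \cite{CSWZ}. These works leave the following question open.

\begin{Question}
Is the limsup in the definition of $\hat h^q(X,L)$ a limit?
\end{Question}

We answer it for compact complex manifolds in every dimension and degree.

\begin{Theorem}\label{ThmMain}
Suppose that $n\ge1$ and $0\le q\le n$. Then the limit
$$
\lim_{k\rightarrow\infty}\frac{h^q(X,L^k)}{k^n}
$$
exists for all holomorphic line bundles $L$ on all $n$-dimensional compact complex manifolds $X$ if and only if $q=0$, $q=n$ or $n\le 2$.
\end{Theorem}

The existence statements are easy consequences of known results. The new content is the failure in all other cases, and it has the following cause. On a projective variety, tensoring $L^k$ with a fixed line bundle changes $h^q$ by $O(k^{n-1})$. On a compact complex threefold, even a torsion line bundle can change the leading term.

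\begin{Theorem}\label{ThmTwist}
Suppose that $m\ge2$. Then there exist a compact complex threefold $X$, a line bundle $P$ with $P^m\cong\OO_X$ and a rational number $\gamma>0$ such that
$$
h^q(X,K_X^{-k}\otimes P^j)-h^q(X,K_X^{-k})=\gamma k^3+O(k^2)
$$
for $q=1,2$ and all $j$ not divisible by $m$.
\end{Theorem}

\subsection{Twistor spaces}

We recall the conformally flat case of the construction of Atiyah, Hitchin and Singer \cite{AHS}. Identify $\CC^4$ with the right $\HH$-module $\HH^2$, and write points of $\PP^3$ as $[x:y]$ with $x,y\in\CC^2=\HH$. Taking the quaternionic span gives a fibration $\pi:\PP^3\rightarrow\HH\PP^1=S^4$ whose fibers are lines. It is equivariant for the group
$$
\mathcal G={\rm SL}_2(\HH)/\{\pm1\}\cong{\rm SO}^+(5,1)
$$
of orientation preserving conformal maps of $S^4$, which acts on $\PP^3$ by projective transformations.

By a {\it conformally flat manifold} we mean a closed oriented 4-manifold $M$ with a locally conformally flat metric. By Liouville's theorem, $M$ has charts in $S^4$ with transition maps in $\mathcal G$. Writing $\Gamma=\pi_1(M)$, these give a holonomy representation $\rho:\Gamma\rightarrow\mathcal G$ and an equivariant developing map $\tilde M\rightarrow S^4$. The {\it twistor space} of $M$ is
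$$
Z=\Gamma\backslash\tilde Z,\qquad \tilde Z=\tilde M\times_{S^4}\PP^3 .
$$
It is a compact complex threefold with fundamental group $\Gamma$, and it has a smooth fibration $\pi:Z\rightarrow M$ by lines.

Let
$$
V_k=H^0(\PP^3,K_{\PP^3}^{-k})
$$
be the space of forms of degree $4k$, which is a $\Gamma$-module through $\rho$. A character $\chi:\Gamma\rightarrow\CC^*$ determines a flat line bundle $P_\chi$ on $Z$. For a $\Gamma$-module $W$, let $Z^1(\Gamma,W)$ be the space of 1-cocycles, so that
\begin{equation}\label{eqZ1}
\dim Z^1(\Gamma,W)=\dim H^1(\Gamma,W)+\dim W-\dim W^\Gamma .
\end{equation}
For a free product we have
\begin{equation}\label{eqFree}
Z^1(\Gamma_1*\Gamma_2,W)=Z^1(\Gamma_1,W)\oplus Z^1(\Gamma_2,W).
\end{equation}

\begin{Theorem}\label{ThmFormula}
Suppose that $M$ is a conformally flat manifold with fundamental group $\Gamma$. Then there exist a closed hyperbolic 4-manifold $M'$, a conformally flat structure on $M\#M'$ and an integer $k_0$ such that the twistor space $X$ of $M\#M'$ has the following property. For all $k\ge k_0$ and all characters $\chi$ of $\Gamma$ of finite order, extended trivially to $\pi_1(M')$,
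$$
h^1(X,K_X^{-k}\otimes P_\chi)=\dim Z^1(\Gamma,V_k\otimes\chi),
$$
and $h^0(X,K_X^{-k}\otimes P_\chi)=h^3(X,K_X^{-k}\otimes P_\chi)=0$.
\end{Theorem}

On any twistor space of this kind, the first cohomology contains a group cohomology with polynomial coefficients, as in Eichler's theory for Riemann surfaces. The quotient is a space of solutions of an elliptic equation, whose dimension we cannot compute. The purpose of the summand $M'$ is to remove this quotient.

\section{Applications}\label{Sec3}

In this section we assume Theorem \ref{ThmFormula}. We also need the following supply of conformally flat manifolds.

\begin{Theorem}\label{ThmKap}(Kapovich \cite{Kap})
Suppose that $M_0$ is a closed smooth spin 4-manifold. Then there exists a closed smooth 4-manifold $N$ such that $M_0\#N$ has a locally conformally flat metric.
\end{Theorem}

Every finitely presented group $G$ is the fundamental group of a closed spin 4-manifold, for instance the boundary of a regular neighborhood of a presentation complex in $\mathbb R^5$. If $M_0\#N$ is not orientable, then its orientation cover again has $M_0$ as a connected summand. Thus there is a conformally flat manifold whose fundamental group has the form $G*\Lambda$.

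\begin{proof}[Proof of Theorem \ref{ThmTwist}]
Let $G=(\ZZ/m)^7$, let $M$ be a conformally flat manifold with $\Gamma=G*\Lambda$, and let $X$ be given by Theorem \ref{ThmFormula}.

The representation $G\rightarrow{\rm SO}^+(5,1)\subset{\rm GL}_6(\CC)$ induced by $\rho$ is a sum of six characters. Six homogeneous linear equations over $\ZZ$ in seven unknowns have a primitive solution. Hence the kernel of $\rho$ contains an element $g\in G$ which generates a direct summand $\ZZ/m$ of $G$. Choose a character $\chi$ of $\Gamma$, trivial on $\Lambda$, such that $\chi(g)$ is a primitive $m$-th root of unity. Let $P=P_\chi$.

If $m\nmid j$, then $g$ acts on $V_k\otimes\chi^j$ by a scalar different from $1$, so $(V_k\otimes\chi^j)^G=0$. Since $G$ is finite, (\ref{eqZ1}) gives
$$
\dim Z^1(G,V_k\otimes\chi^j)=\dim V_k,\qquad \dim Z^1(G,V_k)=\dim V_k-\dim V_k^G .
$$
The modules $V_k\otimes\chi^j$ and $V_k$ have the same restriction to $\Lambda$. By (\ref{eqFree}) and Theorem \ref{ThmFormula},
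\begin{equation}\label{eqJump}
h^1(X,K_X^{-k}\otimes P^j)-h^1(X,K_X^{-k})=\dim V_k^G
\end{equation}
for $k\ge k_0$. The Euler characteristic is unchanged by a torsion twist, by the Riemann--Roch theorem, and $h^0$ and $h^3$ vanish. Thus (\ref{eqJump}) holds for $h^2$ as well.

If $\sigma\in{\rm SL}_4(\CC)$ has finite order and is not a scalar, then the poles of $1/\det(1-T\sigma)$ are roots of unity and have order at most three. So the trace of $\sigma$ on $V_k$ is $O(k^2)$. Averaging over $\rho(G)$, we obtain
$$
\dim V_k^G=\frac{1}{|\rho(G)|}\binom{4k+3}{3}+O(k^2),
$$
and the theorem holds with $\gamma=32/(3|\rho(G)|)$.
\end{proof}

\begin{Corollary}\label{CorNoLimit}
There exist a compact complex threefold $X$ and a line bundle $L$ on $X$ such that neither $h^1(X,L^k)/k^3$ nor $h^2(X,L^k)/k^3$ converges.
\end{Corollary}

\begin{proof}
Take $m=2$ in Theorem \ref{ThmTwist}. The sequence
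\begin{equation}\label{eqDiff}
\frac{h^1(X,(K_X^{-1}\otimes P)^k)-h^1(X,K_X^{-k})}{k^3}
\end{equation}
is zero for even $k$ and tends to $\gamma$ along odd $k$. So $h^1(X,L^k)/k^3$ diverges for at least one $L\in\{K_X^{-1},K_X^{-1}\otimes P\}$. For this $L$, the difference $h^2(X,L^k)-h^1(X,L^k)$ is a polynomial of degree at most three for $k\ge k_0$, so $h^2(X,L^k)/k^3$ diverges too.
\end{proof}

The argument does not decide which of the two line bundles is the example, since it uses no information about $\Lambda$. The threefold $X$ is not K\"ahler, as compact K\"ahler twistor spaces are simply connected \cite{H2}.

\begin{Corollary}
For every $s$, there exists a line bundle $L$ on a compact complex threefold $X$ such that the sequence $h^1(X,L^k)/k^3$ has at least $s$ limit points.
\end{Corollary}

\begin{proof}
Let $r=s^2$, let $p_1,\ldots,p_r$ be distinct primes, and let $G_i=(\ZZ/p_i)^7$. Repeat the proof of Theorem \ref{ThmTwist} with $\Gamma=G_1*\cdots*G_r*\Lambda$, choosing $\chi$ on each $G_i$ as before. By (\ref{eqFree}), the sequence (\ref{eqDiff}) equals $\sum_{p_i\nmid k}\gamma_i+O(1/k)$ with all $\gamma_i>0$. It thus has more than $s^2$ limit points. It is a difference of two bounded sequences, so one of these has at least $s$ limit points.
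\end{proof}

\section{Cohomology classes which vanish along a line}\label{Sec4}

\subsection{Orders of vanishing}

The first lemma is a form of a classical argument, used for holomorphic sections by Siegel \cite{S} and for eigenfunctions by Donnelly and Fefferman \cite{DoF}. We need a constant which is independent of the rank of the bundle.

\begin{Lemma}\label{LemOrder}
Suppose that $M$ is a closed manifold with a finite cover by coordinate charts, $p\in M$ and $\lambda\ge1$. Then there exists a constant $C$ with the following property. Let $k\ge1$ and let $f$ be a nonzero section of a Hermitian vector bundle on $M$. Suppose that on each chart the bundle has a frame in which the components of $f$ are harmonic, and in which the Hermitian and Euclidean norms differ by a factor of at most $\lambda^k$. Then $f$ vanishes to order at most $Ck$ at $p$.
\end{Lemma}

\begin{proof}
Otherwise there are such pairs $(k_\nu,f_\nu)$ where $f_\nu$ vanishes to order at least $j_\nu$ at $p$ and $j_\nu/k_\nu\rightarrow\infty$. Fix a smooth positive measure on $M$, and normalize so that $\|f_\nu\|_{L^2(M)}=1$. Call an open set $U$ negligible if $k_\nu^{-1}\log\|f_\nu\|_{L^2(U)}\rightarrow-\infty$.

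Let $B(z,R)$ be a ball whose closure lies in a chart. For $r\le R$, let $\mu_\nu(r)$ be the mean over $B(z,r)$ of the squared Euclidean norm of $f_\nu$. The sequence $k_\nu^{-1}\log\mu_\nu(R)$ is bounded above. Expansion in homogeneous harmonic polynomials shows that $\mu_\nu(r)=\sum_i c_{\nu,i}r^{2i}$ with $c_{\nu,i}\ge0$.

If $z=p$, then $\mu_\nu(R/2)\le4^{-j_\nu}\mu_\nu(R)$, so $B(p,R/2)$ is negligible. For any $z$, the function $\log\mu_\nu$ is convex in $\log r$. Thus $B(z,R/2)$ is negligible as soon as some neighborhood of $z$ is. It follows that the union of all negligible open sets is nonempty, open and closed. By compactness $M$ is negligible, contrary to the normalization.
\end{proof}

\subsection{Classes coming from the fundamental group}

For the rest of this section, $M$ is a conformally flat manifold with twistor space $Z$. We fix $p\in M$ and let $\mathcal I$ be the ideal sheaf of the line $\pi^{-1}(p)$. For $k\ge1$ and a character $\chi$ of finite order, we write
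$$
d=4k,\qquad W=V_k\otimes\chi,\qquad E=K_Z^{-k}\otimes P_\chi .
$$

\begin{Lemma}\label{LemLower}
We have $H^0(Z,E)=W^\Gamma$ and $h^1(Z,E)\ge\dim H^1(\Gamma,W)$.
\end{Lemma}

\begin{proof}
A section of $\OO(d)$ near the line $y=0$ of $\PP^3$ is a holomorphic function of degree $d$ on a cone $|y|<\varepsilon|x|$. The coefficient of $y^\beta$ in its Taylor series is a holomorphic function of degree $d-|\beta|$ on $\CC^2\setminus0$. So the section is a polynomial. Since $\tilde Z$ is connected, the identity theorem gives $H^0(\tilde Z,K_{\tilde Z}^{-k})=V_k$. Both statements now follow from the low degree terms of the Cartan--Leray spectral sequence of $\tilde Z\rightarrow Z$.
\end{proof}

Let $\mathcal W$ be the flat bundle on $M$ with fiber $W$, and let $\nabla$ be the exterior derivative on $\mathcal W$-valued forms. Evaluation of polynomials is a holomorphic map $\pi^*\mathcal W\rightarrow E$. For a $\mathcal W$-valued $q$-form $a$ on $M$, let $\Phi(a)$ be the $E$-valued $(0,q)$-form obtained by evaluating the $(0,q)$-part of $\pi^*a$. Then $\Phi(\nabla a)=\bar\partial\Phi(a)$, so we have a map
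$$
\Phi:H^1(\Gamma,W)=H^1(M,\mathcal W)\rightarrow H^1(Z,E).
$$

\begin{Proposition}\label{PropFlat}
There exists an integer $c\ge5$, independent of $k$ and $\chi$, such that for $j\ge ck$ the image of $H^1(Z,\mathcal I^jE)\rightarrow H^1(Z,E)$ is contained in $\Phi(H^1(\Gamma,W))$.
\end{Proposition}

The proof uses the Penrose correspondence between cohomology classes, potentials and fields (\cite{EPW}, \cite{H1}). We derive the part that we need, keeping track of orders of vanishing.

\subsection{Linear algebra at a point}

A point of $S^4$ is a quaternionic line $S\subset\CC^4$. Choose a quaternionic complement $S'$, and complex coordinates $x_1,x_2$ on $S$ and $y_1,y_2$ on $S'$. The tangent space of $S^4$ at $S$ is $\Hom_\HH(S,S')$, and its complexification is $\ft=\Hom_\CC(S,S')$.

Let $\ell\in\PP(S)$. The normal space of $\PP(S)$ at $\ell$ is $\Hom_\CC(\ell,S')$, and $d\pi$ identifies it with $\Hom_\HH(S,S')$ through restriction to $\ell$. So $d\pi$ maps the $(0,1)$-vectors at $\ell$ onto
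$$
\ft_\ell=\{\xi\in\ft\mid\xi(\ell)=0\}.
$$
We obtain an exact sequence of holomorphic bundles on the line $\PP(S)$,
$$
0\rightarrow A\rightarrow\ft^*\otimes\OO\rightarrow B\rightarrow0,
$$
where $B$ has fibers $\ft_\ell^*$ and $A=S'^*\otimes\OO(-1)$.

Let $F^i\subset V_k$ consist of the polynomials which vanish to order at least $i$ along $\PP(S)$. These subspaces define smooth subbundles
$$
\mathcal W=F^0\supset F^1\supset\cdots\supset F^{d+1}=0 .
$$
The forms at the given point with values in $F^i/F^{i+1}$ make up the space
$$
K^q(i)=\Sym^{d-i}S^*\otimes\Sym^iS'^*\otimes\Lambda^q\ft^*=H^0\left(\PP(S),(\Sym^iA)(d)\otimes\Lambda^q\ft^*\right).
$$
Along $\PP(S)$, the map $\Phi$ is zero on $F^1$, and is given by the natural map
$$
K^q(0)\rightarrow H^0(\PP(S),(\Lambda^qB)(d)).
$$
For $q=1$ this map is onto, since $H^1(\PP(S),A(d))=0$.

At the nearby point which is the graph of $\xi\in\Hom_\HH(S,S')$, the space $F^i$ consists of the polynomials $f(x,y-\xi x)$ where $f$ has order at least $i$ in $y$. Hence $\nabla$ maps $F^i$-valued forms to $F^{i-1}$-valued forms, and it induces the pointwise map $-\delta:K^q(i)\rightarrow K^{q+1}(i-1)$, where
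$$
\delta=\sum_{a,b=1}^2x_a\,\theta_{ab}\wedge\frac{\partial}{\partial y_b}.
$$
Here the basis $\theta_{ab}$ of $\ft^*$ is defined by $(\xi x)_b=\sum_ax_a\theta_{ab}(\xi)$.

\begin{Lemma}\label{LemKoszul}
Suppose that $\omega\in K^2(i)$. If $i=0$, assume that $\Phi(\omega)=0$, and if $i>0$, assume that $\delta\omega=0$.
\begin{enumerate}
\item[1)] If $i<d$, then $\omega\in\delta K^1(i+1)$.
\item[2)] If $i=d$, then $\omega\in\Sym^dS'^*\otimes(\Lambda^2S\otimes\Sym^2S'^*)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The maps $\delta$ and $\Phi$ come from the exact Koszul complex
$$
0\rightarrow\Sym^{i+2}A\rightarrow\Sym^{i+1}A\otimes\ft^*\rightarrow\Sym^iA\otimes\Lambda^2\ft^*\rightarrow\cdots\rightarrow\Lambda^{i+2}B\rightarrow0,
$$
twisted by $\OO(d)$. The obstruction to lifting $\omega$ to $K^1(i+1)$ lies in $H^1(\PP(S),(\Sym^{i+2}A)(d))$. This is a sum of copies of $H^1(\PP^1,\OO(d-i-2))$, which is zero if $i<d$. This proves 1).

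If $i=d$, write
$$
\omega=f\,\theta_{11}\wedge\theta_{12}+g\,\theta_{21}\wedge\theta_{22}+\sum_{b,e}h_{be}\,\theta_{1b}\wedge\theta_{2e},
$$
where the coefficients are forms of degree $d>0$ in $y$. With $\partial_b=\partial/\partial y_b$, the equation $\delta\omega=0$ says that
$$
\partial_bf=\partial_bg=0,\qquad\partial_1h_{2b}=\partial_2h_{1b},\qquad\partial_1h_{b2}=\partial_2h_{b1}
$$
for $b=1,2$. So both partial derivatives of each of $f$, $g$ and $h_{12}-h_{21}$ vanish. These three forms are therefore zero, which is 2).
\end{proof}

The two summands of
$$
\Lambda^2\ft^*=(\Sym^2S\otimes\Lambda^2S'^*)\oplus(\Lambda^2S\otimes\Sym^2S'^*)
$$
are its two irreducible components under ${\rm Spin}(4)$, so they are the eigenspaces of the Hodge star operator. Thus a form as in 2) satisfies $*\omega=\pm\omega$, with a fixed sign.

\subsection{Proof of Proposition \ref{PropFlat}}

Applying a partition of unity to a \v Cech cocycle, we represent a class coming from $H^1(Z,\mathcal I^jE)$ by a $\bar\partial$-closed $(0,1)$-form $\alpha$ which vanishes to order at least $j$ along $\pi^{-1}(p)$.

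Local sections of $\mathcal G\rightarrow S^4$ trivialize $(Z,E)$ over small open sets $U\subset M$ as $U\times(\PP^1,\OO(d))$, holomorphically on each fiber. Since $H^1(\PP^1,\OO(d))=0$, the operator $\bar\partial$ on $\OO(d)$ has a continuous linear right inverse. Using it on each fiber and patching with a partition of unity on $M$, we find a smooth section $s$ of $E$ such that $\alpha'=\alpha-\bar\partial s$ vanishes on vertical vectors. The section $s$ vanishes to order at least $j$ along $\pi^{-1}(p)$, so $\alpha'$ vanishes there to order at least $j-1$.

On each fiber, $\alpha'$ is a section of $B(d)$. We claim that this section is holomorphic. Locally on $Z$, the $E$-valued $(0,1)$-forms which vanish on vertical vectors have a frame $\Phi(a_1),\Phi(a_2)$, where each $a_i$ is a flat section of $\mathcal W$ times an exact 1-form. These two forms are $\bar\partial$-closed, and they restrict to holomorphic sections of $B(d)$. Write $\alpha'=\sum f_i\Phi(a_i)$, so that $\sum\bar\partial f_i\wedge\Phi(a_i)=0$. Contraction with a vertical $(0,1)$-vector shows that the $f_i$ are holomorphic on the fibers, as claimed.

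All of the pointwise maps in the last subsection have constant rank, by homogeneity, so they have smooth right inverses on their images. Hence $\alpha'=\Phi(a)$ for a $\mathcal W$-valued 1-form $a$ which vanishes to order at least $j-1$ at $p$. The closed form $\omega=\nabla a$ vanishes to order at least $j-2$ at $p$, and $\Phi(\omega)=\bar\partial\alpha'=0$.

Suppose that $\omega$ has values in $F^i$ with $0\le i<d$. At each point, its class modulo $F^{i+1}$ satisfies the hypothesis of Lemma \ref{LemKoszul}. By 1), there is an $F^{i+1}$-valued 1-form $a'$ such that $\omega+\nabla a'$ has values in $F^{i+1}$. We may take $a'$ to be the image of $\omega$ under a smooth bundle map. Replacing $a$ with $a+a'$ then leaves $\Phi(a)$ unchanged and lowers the order of $\omega$ at $p$ by at most one.

After $d$ such steps, $\omega$ has values in $F^d$ and vanishes to order at least $j-d-2$ at $p$. By 2), $*\omega=\pm\omega$. The star operator on 2-forms is conformally invariant, so in a conformal chart and a flat frame of $\mathcal W$, the form $\omega$ is closed and coclosed for the Euclidean metric. Its components are therefore harmonic.

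Cover $M$ by finitely many conformal charts, each relatively compact in a larger one. Use the flat frames given by a basis of $V_k$ which is orthonormal for a ${\rm U}(4)$-invariant inner product. Up to roots of unity, the transition matrices are the $4k$-th symmetric powers of finitely many fixed matrices. So a Hermitian metric obtained from a partition of unity satisfies the hypothesis of Lemma \ref{LemOrder}, with $\lambda$ independent of $k$ and $\chi$. Let $C\ge0$ be the constant of that lemma, and choose $c>C+6$. If $j\ge ck$, then $j-d-2>Ck$, so $\omega=0$. Thus $a$ is closed, and the class of $\alpha$ is $\Phi([a])$. \qed

\begin{Corollary}\label{CorUpper}
If $j\ge ck$, then $h^1(Z,\mathcal I^jE)\le\dim Z^1(\Gamma,W)$.
\end{Corollary}

\begin{proof}
Consider the exact sequence
$$
H^0(Z,E)\rightarrow H^0(Z,E/\mathcal I^jE)\rightarrow H^1(Z,\mathcal I^jE)\rightarrow H^1(Z,E).
$$
The first term is $W^\Gamma$, and the first map is injective since $j>d$. The conormal bundle of a line is $\OO(-1)^2$, so
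$$
h^0(Z,E/\mathcal I^jE)\le\sum_{i=0}^d(i+1)(d-i+1)=\dim W .
$$
By Proposition \ref{PropFlat}, the last map has rank at most $\dim H^1(\Gamma,W)$. Now apply (\ref{eqZ1}).
\end{proof}

\section{Proof of Theorem \ref{ThmFormula}}\label{Sec5}

Let $Z$ be the twistor space of $M$, fix $p\in M$, and let $c$ be the constant of Proposition \ref{PropFlat}.

\subsection{The hyperbolic summand}

\begin{Lemma}\label{LemHyp}
Suppose that $b$ is a positive integer. Then there exist a closed oriented hyperbolic 4-manifold $M'$, with twistor space $Z'$, and a point $p'\in M'$ with the following property. Let $\sigma':Y'\rightarrow Z'$ be the blow up of $\pi^{-1}(p')$, with exceptional divisor $D$, and let $H=\sigma'^*K_{Z'}^{-1}\otimes\OO(bD)$. Then for every line bundle $F$ on $Y'$,
$$
H^0(Y',H^k\otimes F)=H^1(Y',H^k\otimes F)=0\quad\mbox{for }k\gg0 .
$$
\end{Lemma}

\begin{proof}
The twistor space of hyperbolic 4-space is the domain $|x|<|y|$ of $\PP^3$, and the orientation preserving isometries preserve $|y|^2-|x|^2$. Thus $|f|^2(|y|^2-|x|^2)^{-4}$ is an invariant Hermitian metric on $K^{-1}=\OO(4)$. We write it as $|f|^2e^{-\varphi_0}$, where
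$$
\varphi_0=4\log|y|^2+g_0(s),\qquad s=\log\frac{|x|^2}{|y|^2},\qquad g_0(s)=4\log(1-e^s).
$$
We have $g_0''<0$, and $g_0'(s)\rightarrow-\infty$ as $s\rightarrow0$. Choose $s_1<0$ with $g_0'(s_1)<-b$. By interpolating the derivative, we find a smooth function $g$ on $(-\infty,0)$ such that $g''<0$, $g=g_0$ for $s\ge s_1$, and $g(s)+bs+e^s$ is constant for $s\ll0$. Then $g'<-b$ everywhere.

Closed hyperbolic 4-manifolds exist \cite{B}, and their fundamental groups are residually finite. So we can choose $M'$ such that a neighborhood of the ball $s\le s_1$ embeds in $M'$. Let $p'$ be its center. Over this ball, replace $\varphi_0$ with $\varphi=4\log|y|^2+g(s)$. Near $D$, the function $e^s$ is the squared absolute value of a local equation of $D$ times a smooth positive function. The modified metric is therefore a smooth Hermitian metric on $H$.

Let $\omega_x=i\partial\bar\partial\log|x|^2$ and $\omega_y=i\partial\bar\partial\log|y|^2$. These are the pullbacks of the Fubini--Study form under $[x:y]\mapsto[x]$ and $[x:y]\mapsto[y]$. Away from $D$, the curvature of $H$ is
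$$
(4-g')\,\omega_y+g'\omega_x+g''\,i\partial s\wedge\bar\partial s ,
$$
with $g_0$ in place of $g$ outside of the ball. At points of $D$ it is
$$
(4+b)\,\omega_y-b\,\omega_x-i\partial\bar\partial e^s .
$$
So at every point of $Y'$ it has one positive and two negative eigenvalues.

The Andreotti--Grauert theorem \cite{AG} states that if a Hermitian line bundle $N$ on a compact complex $n$-fold has at least $n-q$ positive curvature eigenvalues everywhere, then for every line bundle $F$ we have $H^i(N^k\otimes F)=0$ for $i>q$ and $k\gg0$. We apply it to $N=H^{-1}$ with $q=1$, and use Serre duality.
\end{proof}

We take $M'$ as in Lemma \ref{LemHyp}, with $b=c-2$. Choose $k_0\ge1$ so that
\begin{equation}\label{eqVan}
H^0(Y',H^k)=H^1(Y',H^k(-D))=0\quad\mbox{for }k\ge k_0 .
\end{equation}

\subsection{A degeneration}

We glue $Z$ and $Z'$ along lines, as in Kato \cite{Kat}, and use the degeneration of Donaldson and Friedman \cite{DF}, which is explicit in our situation.

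Let $\sigma:Y\rightarrow Z$ be the blow up of $\pi^{-1}(p)$. Choose new conformal charts which identify a neighborhood of $\pi^{-1}(p)$ with $\{|y|<|x|\}$ and a neighborhood of $\pi^{-1}(p')$ with $\{|x|<|y|\}$, the two lines being $y=0$ and $x=0$. Both exceptional divisors are then identified with $D=\PP^1\times\PP^1$, with points $([x],[y])$. Let $N$ be the Hermitian line bundle on $D$ with fibers $\Hom(\CC x,\CC y)$. The blown up neighborhoods are the disc bundles
$$
\{u\in N\mid|u|<1\}\subset Y\quad\mbox{and}\quad\{v\in N^{-1}\mid|v|<1\}\subset Y' .
$$

Let $\Delta$ be the unit disc, with coordinate $t$. Let $\mathcal X$ be the union of the three manifolds
$$
(Y\times\Delta)\setminus\{|u|\le|t|\},\qquad(Y'\times\Delta)\setminus\{|v|\le|t|\},\qquad\{(u,v)\in N\oplus N^{-1}\mid|u|,|v|<1\},
$$
where a point $(u,v)$ of the third is identified with the point $(u,uv)$ of the first if $u\ne0$, and with the point $(v,uv)$ of the second if $v\ne0$. Then $\mathcal X$ is a complex fourfold, and $t=uv$ defines a proper flat map $\mathcal X\rightarrow\Delta$. Its central fiber is $X_0=Y\cup Y'$, where the two components meet transversally along $D$.

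For $t\ne0$, the fiber $X_t$ is obtained by removing neighborhoods of the two lines and gluing by $[x:y]\mapsto[tx:y]$. If $0<t<1$, this map is in $\mathcal G$. So $X_t$ is then the twistor space of a conformally flat structure on $M\#M'$, whose holonomy restricts on the two free factors to conjugates of the holonomies of $M$ and $M'$.

Let
$$
\mathcal L=K_{\mathcal X}^{-1}\otimes\OO_{\mathcal X}(cY).
$$
We have $K_Y=\sigma^*K_Z(D)$, and the normal bundle of $Y$ is $\OO_Y(-D)$. The same holds for $Y'$. By adjunction,
$$
\mathcal L|_{X_t}=K_{X_t}^{-1}\ \ (t\ne0),\qquad\mathcal L|_Y=\sigma^*K_Z^{-1}(-(c+2)D),\qquad\mathcal L|_{Y'}=\sigma'^*K_{Z'}^{-1}((c-2)D)=H .
$$
The flat bundle $P_\chi$ is trivial on the chart around $\pi^{-1}(p)$. It thus extends to a flat bundle on $\mathcal X$ which is trivial on the second and third pieces.

\subsection{The upper bound}

Suppose that $k\ge k_0$ and that $\chi$ has finite order. Let $E$ and $W$ be as in Section \ref{Sec4}, and let $j=(c+2)k$. We have an exact sequence
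$$
0\rightarrow H^k(-D)\rightarrow(\mathcal L^k\otimes P_\chi)|_{X_0}\rightarrow\sigma^*E(-jD)\rightarrow0 .
$$
Further, $\sigma_*\OO_Y(-jD)=\mathcal I^j$, and the higher direct images vanish. By (\ref{eqVan}) and Corollary \ref{CorUpper},
$$
h^1(X_0,\mathcal L^k\otimes P_\chi)\le h^1(Z,\mathcal I^jE)\le\dim Z^1(\Gamma,W).
$$
By Grauert's semicontinuity theorem \cite{G}, the set of $t$ at which $h^1(X_t,\mathcal L^k\otimes P_\chi)$ exceeds its value at $0$ is a closed analytic subset of $\Delta$. It does not contain $0$, so it is countable. There are countably many pairs $(k,\chi)$, so we can choose $t\in(0,1)$ outside all of these sets. With $X=X_t$, we have
\begin{equation}\label{eqUp}
h^1(X,K_X^{-k}\otimes P_\chi)\le\dim Z^1(\Gamma,W)
\end{equation}
for all $k\ge k_0$ and all $\chi$ of finite order.

\subsection{The lower bound}

Let $\Gamma'=\pi_1(M')$, so that $\pi_1(X)=\Gamma*\Gamma'$. By Lemma \ref{LemLower} and (\ref{eqVan}),
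$$
W^{\Gamma'}\cong H^0(Z',K_{Z'}^{-k})\subset H^0(Y',H^k)=0 .
$$
Thus $h^0(X,K_X^{-k}\otimes P_\chi)=0$, and $\dim Z^1(\Gamma',W)\ge\dim W$ by (\ref{eqZ1}). Applying Lemma \ref{LemLower} to $M\#M'$, and then (\ref{eqZ1}) and (\ref{eqFree}), we obtain
\begin{align*}
h^1(X,K_X^{-k}\otimes P_\chi)&\ge\dim H^1(\Gamma*\Gamma',W)\\
&=\dim Z^1(\Gamma,W)+\dim Z^1(\Gamma',W)-\dim W\\
&\ge\dim Z^1(\Gamma,W).
\end{align*}
So equality holds in (\ref{eqUp}).

Finally, $H^3(X,K_X^{-k}\otimes P_\chi)$ is dual to the space of sections of $K_X^{k+1}\otimes P_\chi^{-1}$. This bundle has negative degree on every fiber of $\pi$, so it has no nonzero sections. This completes the proof of Theorem \ref{ThmFormula}. \qed

\section{Proof of Theorem \ref{ThmMain}}\label{Sec6}

\subsection{The cases in which the limit exists}

We first show that $h^0(X,F\otimes L^k)/k^n$ converges for any line bundles $F$ and $L$ on $X$.

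Suppose that $X$ is Moishezon. Pulling back to a smooth projective modification does not change spaces of sections, so we may assume that $X$ is projective. Writing $F$ as a difference of very ample divisors, we see that $h^0(X,F\otimes L^k)=h^0(X,L^k)+O(k^{n-1})$. The limit then exists by Example 11.4.7 of \cite{L} if $L$ is big, and it is zero otherwise.

Suppose that $X$ is not Moishezon. Whenever $F\otimes L^k$ has a nonzero section, the associated meromorphic map has generic rank $r_k<n$. Choose a point $p$ which, for all such $k$, is not a base point and is a point of maximal rank. Near $p$, the sections of $F\otimes L^k$ are the products of one nonvanishing section with functions of $r_k$ local coordinates. Holomorphic functions are harmonic, so by Lemma \ref{LemOrder} nonzero sections vanish to order $O(k)$ at $p$. Hence $h^0(X,F\otimes L^k)=O(k^{n-1})$, and the limit is zero.

This proves the case $q=0$, and the case $q=n$ follows by Serre duality. If $n\le2$, at most one degree remains, and its limit exists because the Euler characteristic of $L^k$ is a polynomial in $k$ of degree at most $n$.

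\subsection{The cases in which the limit need not exist}

Suppose that $n\ge3$ and $0<q<n$. Write $q=i+e$ with $i\in\{1,2\}$ and $0\le e\le n-3$. Let $(X,L)$ be as in Corollary \ref{CorNoLimit}. On $X\times(\PP^1)^{n-3}$, let $L'$ be the exterior tensor product of $L$, $e$ copies of $\OO(-1)$ and $n-3-e$ copies of $\OO(1)$. By the K\"unneth formula,
$$
h^q(X\times(\PP^1)^{n-3},L'^k)=(k-1)^e(k+1)^{n-3-e}\,h^i(X,L^k)
$$
for $k\ge1$. Since $h^i(X,L^k)/k^3$ does not converge, neither does the left hand side divided by $k^n$. \qed

\end{document}
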